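\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\tm}{T_{max}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\begin{document}
\title{Finite-time breakdown in the viscous Kuznetsov and Westervelt equations:\\
Focusing of arbitrarily small smooth initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the viscous wave equation
\[
\psi_{tt}=\Delta\psi+b\Delta\psi_t+\pa_t\big(k\psi_t^2+\sigma|\na\psi|^2\big)
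\]
in three space dimensions, where $b>0$, $k>0$ and $\sigma\ge0$. It includes the Kuznetsov and Westervelt equations. For fixed $b$ and a fixed domain, small data are known to generate global solutions. We show that this theory is uniform neither in $b$ nor in the domain, because solutions cease to exist.

In $\R^3$ and for every $m\ge2$, an open and dense set of data in $W^{m,2}$ leads to breakdown in finite time for all sufficiently small $b>0$. In particular, this happens for arbitrarily small smooth data of compact support. For every fixed $b>0$, breakdown occurs for data which are arbitrarily small in $W^{m,q}(\R^3)$, whenever $q>5$. In every bounded domain it occurs for data with arbitrarily $C^1$-small pressure and velocity, if $b$ is small.
\end{abstract}

\section{Introduction}

Sound of finite amplitude in a thermoviscous fluid is commonly described by the equations of Kuznetsov and Westervelt (\cite{HB}). If the speed of sound is normalized to one, both are instances of
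\begin{equation}\label{0}
\psi_{tt}=\Delta\psi+b\Delta\psi_t+\pa_t\big(k\psi_t^2+\sigma|\na\psi|^2\big)
\end{equation}
for the velocity potential $\psi$. Here $b>0$ is the sound diffusivity, while $k>0$ and $\sigma\ge0$ will be fixed throughout. The choice $\sigma=1$ gives the Kuznetsov equation. For $\sigma=0$, the normalized pressure $p=\psi_t$ solves the Westervelt equation
\begin{equation}\label{W}
p_{tt}=\Delta p+b\Delta p_t+k(p^2)_{tt}.
\end{equation}
The coefficient of $\psi_{tt}$ in (\ref{0}) is $h(\psi_t)$, where
\[
h(s):=1-2ks,
\]
and the model is meaningful only as long as this coefficient is positive.

These equations are derived for small deviations from equilibrium, and much of their analysis aims to show that smallness persists. In bounded domains, global existence for data small in second- or higher-order Sobolev spaces was proved in \cite{MU}, \cite{KL}, \cite{MW1} and \cite{MW2}. The Cauchy problem with small data in $L^2$-based Sobolev spaces is treated in \cite{MU} and \cite{DR}. Boudjeriou and Winkler (\cite{BW}) recently lowered the requirement in bounded domains to smallness in first-order spaces $W^{1,q}$, with $q>6$ in three dimensions.

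In all these results the admissible size of the data depends on $b$, and in bounded domains also on the domain. This matters, because in applications $b$ is very small and the domain is many wavelengths wide. Estimates which are uniform in $b$ are available on bounded time intervals (\cite{KN}). For $b=0$, small solutions develop shocks (\cite{John}; see \cite{KWYY} for the Euler equations), so that bounds on derivatives cannot be expected to be uniform for all times. That does not decide the question of existence, however. At a shock from small data the amplitude is still small, and a positive diffusivity is expected to replace the shock by a smooth layer. Amplitude blow-up has been established for large data in a third-order relative of (\ref{W}) (\cite{NW}), and for special flows far from a constant state in gas dynamics (\cite{MRRS}, \cite{Jen}).

\medskip\noindent
{\bf Objectives and main results.}\quad
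We ask whether smallness of the data prevents breakdown in (\ref{0}) regardless of the diffusivity and of the domain. In three dimensions the answer turns out to be negative, however many derivatives are assumed small.

Let $\Om$ be $\R^3$ or a smoothly bounded domain in $\R^3$; in the latter case we impose homogeneous Dirichlet conditions. We write
\[
u:=\psi_t,\qquad z:=\na\psi,\qquad U:=(u,z),
\]
and measure the initial data $(\psi,\psi_t)|_{t=0}=(\psi_0,\psi_1)$ through $U_0:=(\psi_1,\na\psi_0)$. A {\em solution on $[0,T]$} is a function $\psi$ such that
\begin{gather*}
U\in C^0([0,T];L^2(\Om))\cap L^\infty(\Om\times(0,T)),\qquad u\in L^2_{loc}((0,T);W_0^{1,2}(\Om)),\\
u_t,\ \Delta u,\ \Delta\psi\in L^2_{loc}((0,T);L^2(\Om)),
\end{gather*}
such that $U(\cdot,0)=U_0$, and such that (\ref{0}) and $h(u)>0$ hold almost everywhere. This class contains the classical solutions of \cite{BW} and the usual strong solutions of the Cauchy problem. By $\tm$ we denote the supremum of all $T$ for which a solution on $[0,T]$ exists.

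For $m\ge2$, let $X_m$ be the set of data with $U_0\in W^{m,2}(\R^3)$ and $\sup\psi_1<\frac1{2k}$, with the topology given by $\|U_0\|_{W^{m,2}(\R^3)}$. Our main result says that for small diffusivity, breakdown is generic in $X_m$.

\begin{theo}\label{theo1}
Let $\Om=\R^3$ and $m\ge2$. Then there is an open and dense set $\mathcal O\subset X_m$ such that for each $(\psi_0,\psi_1)\in\mathcal O$ one can find $b_0>0$ and $T>0$ with
\[
\tm\le T\qquad\mbox{for all } b\in(0,b_0].
\]
For every $\eps>0$, the set $\mathcal O$ contains radially symmetric data $\psi_0,\psi_1\in C_0^\infty(\R^3)$ with $\|U_0\|_{W^{m,2}(\R^3)}\le\eps$.
\end{theo}

For the linear part of (\ref{0}), the norm of $U$ in $W^{m,2}(\R^3)$ is nonincreasing for every $b\ge0$. The growth from amplitude $\eps$ to amplitude $\frac1{2k}$ behind Theorem \ref{theo1} is therefore a nonlinear effect.

In $L^q$-based spaces with large $q$, the diffusivity need not be small.

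\begin{theo}\label{theo2}
Let $b>0$, $m\in\N$, $q_0>5$ and $\eps>0$ be arbitrary. Then there exist radially symmetric $\psi_0,\psi_1\in C_0^\infty(\R^3)$ with
\[
\|U_0\|_{W^{m,q}(\R^3)}\le\eps\qquad\mbox{for all } q\in[q_0,\infty],
\]
for which $\tm<\infty$, both if $\Om=\R^3$ and if $\Om$ is any sufficiently large ball around the origin.
\end{theo}

In a prescribed bounded domain we obtain the following.

\begin{theo}\label{theo3}
Let $\Om\subset\R^3$ be a smoothly bounded domain, and let $\eps>0$ and $T_*>0$. Then there exist $\psi_0,\psi_1\in C_0^\infty(\Om)$ and $b_0>0$ such that
\[
\|\psi_0\|_{C^2(\overline\Om)}+\|\psi_1\|_{C^1(\overline\Om)}\le\eps
\qquad\mbox{and}\qquad \tm\le T_*\quad\mbox{for all } b\in(0,b_0].
\]
\end{theo}

\noindent
{\bf Remark.}\quad
i) By Theorem \ref{theo2}, the analogue of \cite[Theorem 1.1]{BW} in $\R^3$ is false for all exponents admitted there, and its smallness constant tends to zero along expanding balls. This also applies to (\ref{W}), because the datum $p_t(\cdot,0)=(\Delta\psi_0+b\Delta\psi_1)/h(\psi_1)$ is small as well. By Theorem \ref{theo3}, in every bounded domain the constant for (\ref{0}) tends to zero as $b\searrow0$.

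ii) The exponent $5$ reflects that a converging spherical pulse survives a distance $\rho$ if its width is $\sqrt{b\rho}$. We do not claim that it is optimal. The two-dimensional case, and data small in higher norms on a fixed bounded domain, are not covered here.

\medskip\noindent
{\bf Main ideas.}\quad
A weak converging wave has the form $u\approx f(r+t)/r$, and linear theory gives it the amplitude $2f'$ at the focus. We let the nonlinearity steepen a gentle profile on its long way inward, so that it becomes steep exactly on arrival. The difficulty is that the last stage is far from linear, and that premature shocks could dissipate the wave. We therefore construct the wave from the focus outward.

Section \ref{sect2} shows that a state with $h(u)$ nearly zero and with inward velocity on an annulus must break down, uniformly in $b\le1$. It also gives a relative entropy estimate which needs no control of the viscous solution beyond its energy.

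In Section \ref{sect3} we reach such a state by a self-similar inviscid wave $U^*(-t/r)$. This wave does not decay at infinity. Taking $r$ as the evolution variable, we reduce its amplitude slowly from scale to scale. Two comparison principles keep the solution smooth. One applies to the linearized equations near the wave front, and the other to the similarity ODE behind it. The result is an exact solution for all $t<0$ which decays like $r^{-7/8}$ and is compressive near its front.

In Section \ref{sect4} we follow this wave back to time $-T$. Its profile then obeys a Burgers equation in the variable $\log|t|$ and flattens, so that it becomes small in every Sobolev space after rescaling. Section \ref{sect5} transfers this to $b>0$.

Several tools are classical. Relative entropies go back to \cite{Daf} and \cite{DiP}, and test function arguments for nonexistence to \cite{Kap}. The exchange of the roles of space and time and the use of semi-global solutions are taken from control theory (\cite{Li}). Similarity solutions of degree zero are familiar in gas dynamics (\cite{ZZ}), and so is the logarithmic Burgers approximation (\cite{Hor}). A suitable $1/r$ tail is used in \cite{ASY} to suppress shocks in small inviscid flows.

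\section{A breakdown criterion and a localized stability estimate}\label{sect2}

Constants may always depend on $k$ and $\sigma$. We fix a smooth nonincreasing function $\omega$ with $\omega=1$ on $(-\infty,0]$ and $\omega=0$ on $[1,\infty)$. With $N:=ku^2+\sigma|z|^2$, equation (\ref{0}) reads
\begin{equation}\label{sys}
(u-N)_t=\dv z+b\Delta u,\qquad z_t=\na u .
\end{equation}
We begin with the state at which we shall aim. Let
\[
A:=\{1<|x|<2\}\qquad\mbox{and}\qquad c_0:=\frac1{32k+8\sigma}.
\]

\begin{lem}\label{lem_deg}
There exists $\eta_0>0$ with the following property. If $b\le1$, $A\subset\Om$ and $y_0\in[c_0,\frac1{2k}]$, then no solution on an interval $[t_*,t_*+1]$ satisfies
\begin{equation}\label{crit}
\|h(u)\|_{L^2(A)}+\Big\|z-y_0\frac{x}{|x|}\Big\|_{L^2(A)}\le\eta_0\qquad\mbox{at } t=t_*.
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi\not\equiv0$ be the fourth power of a function in $C_0^\infty(A)$, so that $|\na\varphi|+|\Delta\varphi|\le C\sqrt\varphi$. With $z_0:=y_0x/|x|$ and $h=h(u)$, put
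\[
\mathcal Y:=\int\varphi\Big(\frac{h^2}{4k}+\sigma|z-z_0|^2\Big)\ge0,\qquad I:=\int z\cdot\na\varphi .
\]
Since $u-N=\frac{1-h^2}{4k}-\sigma|z|^2$, (\ref{sys}) yields
\[
\mathcal Y'=I+\frac b{2k}\int h\Delta\varphi-\frac\sigma k\int h\dv(\varphi z_0)\le I+c_1\sqrt{\mathcal Y},
\qquad
I'=\frac1{2k}\int h\Delta\varphi\le c_1\sqrt{\mathcal Y},
\]
where $c_1$ does not depend on $b$ and $y_0$. Moreover,
\[
\int z_0\cdot\na\varphi=-2y_0\int\frac{\varphi}{|x|}\le-c_0\int\varphi=:-4c_2.
\]
Choose $\gamma>0$ with $c_1\gamma\le c_2$ and $\gamma^2\le c_2$. If $\eta_0$ is small, then (\ref{crit}) implies $I(t_*)\le-3c_2$ and $\mathcal Y(t_*)<\gamma^2$. As long as $\mathcal Y\le\gamma^2$ and $t\le t_*+1$, we have $I\le-2c_2$ and hence $\mathcal Y'\le-c_2$. This therefore persists up to $t_*+1$, and gives the contradiction $\mathcal Y(t_*+1)<0$.
\end{proof}

We next compare solutions with smooth functions $\hat\psi$ whose inviscid residual
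\[
\cR[\hat\psi]:=(\hat u-\hat N)_t-\dv\hat z
\]
is small. Here and below, $u$, $z$, $U$ and $N$ carry the same accent as $\psi$. Let $\phi(s):=\int_0^se^{2\sigma s'}ds'$, so that $\phi'=1+2\sigma\phi$, and define
\[
\cH(U|\hat U):=\int_{\hat u}^u\big(\phi(s)-\phi(\hat u)\big)h(s)\,ds+\frac12\phi'(\hat u)|z-\hat z|^2 .
\]
Suppose that $u\le\frac1{2k}$ and that, for some $K\ge1$,
\begin{equation}\label{K}
|\hat U|\le K\qquad\mbox{and}\qquad h(\hat u)\ge\frac1K .
\end{equation}
Then, with constants depending on $K$,
\begin{equation}\label{equiv}
\cH(U|\hat U)\asymp|U-\hat U|^2+\iota|u-\hat u|^3,\qquad
\mbox{where $\iota:=1$ if $\sigma=0$ and $\iota:=0$ otherwise.}
\end{equation}
Indeed, for bounded $u$ the integral in $\cH$, divided by $(u-\hat u)^2$, is a positive continuous function on a compact set. As $u\to-\infty$, the integral grows like $|u|^3$ if $\sigma=0$, and like $u^2$ if $\sigma>0$.

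From now on solutions start at a negative time $-T$. For their data we write
\[
E_0:=\int_\Om\big(|U_0|^2+|\psi_1|^3\big).
\]

\begin{lem}\label{lem_stab}
For each $K\ge1$ there exist $V\ge1$ and $C_1>0$ such that the following holds with
\[
\chi(x,t):=\omega(|x|+Vt-2).
\]
Let $-T\le t_0<t_1\le0$, let $\psi$ be a solution on $[-T,t_1]$, and assume that $\supp\chi(\cdot,t_0)\subset\Om$. Let $\hat\psi$ be smooth and satisfy (\ref{K}) on $\supp\chi\cap\{t_0\le t\le t_1\}$. Then $\cE(t):=\int\chi\cH(U|\hat U)$ satisfies
\begin{equation}\label{stab}
\begin{split}
\sqrt{\cE(t_1)}\le{}&\Gamma(t_0)\Big\{\cE(t_0)+C_1b\int_{t_0}^{t_1}\big(E_0+\|\Delta(\chi\phi(\hat u))\|_{L^2}^2\big)dt\Big\}^{\frac12}\\
&+C_1\int_{t_0}^{t_1}\Gamma(t)\|\cR[\hat\psi]\|_{L^2}\,dt,
\end{split}
\end{equation}
where $\Gamma(t):=\exp\big(C_1\int_t^{t_1}\|\hat u_t\|_{L^\infty}\big)$, and where the norms are taken over $\supp\chi(\cdot,t)$.
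\end{lem}

\begin{proof}
Write $\phi=\phi(u)$, $\hat\phi=\phi(\hat u)$, $\hat\phi'=\phi'(\hat u)$ and $\rho:=u-N$. Multiplying (\ref{sys}) by $\phi$ shows that $\cH_0:=\cH(U|0)$ satisfies
\[
\pa_t\cH_0=\dv(\phi z)+b\phi\Delta u.
\]
Integration over $\Om$ and (\ref{equiv}) thus give $\|u(\cdot,t)\|_{L^2(\Om)}^2\le CE_0$ for all $t$.

Let $v:=u-\hat u$ and $w:=z-\hat z$. We have
\begin{gather*}
\cH=\cH_0-\hat\cH_0-\hat\phi\,(\rho-\hat\rho)-\hat\phi'\hat z\cdot w,\qquad
\pa_t\hat\cH_0=\dv(\hat\phi\hat z)+\hat\phi\,\cR[\hat\psi],\\
\rho-\hat\rho=h(\hat u)v-2\sigma\hat z\cdot w-kv^2-\sigma|w|^2 .
\end{gather*}
Differentiating the first identity and using $\phi''=2\sigma\phi'$, we obtain
\begin{equation}\label{id}
\cH_t=\dv Q+b(\phi-\hat\phi)\Delta u+\hat\phi'\big\{\hat u_t(kv^2+\sigma|w|^2)-\cR[\hat\psi]v\big\},
\end{equation}
where $Q:=(\phi-\hat\phi)w+(\phi-\hat\phi-\hat\phi'v)\hat z$. Since $\phi'$ and $\phi''$ are bounded on $(-\infty,\frac1{2k}]$, (\ref{equiv}) provides $V\ge1$ such that $|Q|\le V\cH$. As $\chi_t=-V|\na\chi|$, it follows that $\chi_t\cH-Q\cdot\na\chi\le0$.

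For the viscous term, let $\Theta(s):=\int_0^s\phi$, so that $0\le\Theta(u)\le Cu^2$. Then
\begin{align*}
\int\chi(\phi-\hat\phi)\Delta u&=-\int\chi\phi'(u)|\na u|^2+\int\Theta(u)\Delta\chi-\int u\Delta(\chi\hat\phi)\\
&\le CE_0+\|\Delta(\chi\hat\phi)\|_{L^2}^2 .
\end{align*}
Multiplying (\ref{id}) by $\chi$ we hence arrive at
\[
\cE'\le C\|\hat u_t\|_{L^\infty}\cE+C\|\cR[\hat\psi]\|_{L^2}\sqrt\cE+Cb\big(E_0+\|\Delta(\chi\hat\phi)\|_{L^2}^2\big),
\]
and (\ref{stab}) follows from Gronwall's lemma.
\end{proof}

\section{A converging inviscid wave}\label{sect3}

In this section $b=0$ and $\psi$ is radial. We write $r=|x|$, $y:=\psi_r$ and $U=(u,y)$. With $r$ as the evolution variable, (\ref{sys}) becomes
\begin{equation}\label{rad}
U_r=\mathcal A(U)U_t-\frac2r\binom0y,\qquad
\mathcal A(U):=\begin{pmatrix}0&1\\ h(u)&-2\sigma y\end{pmatrix}.
\end{equation}
If $h(u)>0$, the eigenvalues of $\mathcal A$ are $\nu_1$ and $-\nu_2$, where
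\[
\nu_{1}:=\sqrt{h(u)+\sigma^2y^2}-\sigma y>0,\qquad \nu_{2}:=\sqrt{h(u)+\sigma^2y^2}+\sigma y>0.
\]
We shall use the notation
\[
\tau:=-\frac tr,\qquad Z:=r\pa_r+t\pa_t,\qquad D:=h(u)-2\sigma\tau y-\tau^2=(\nu_1-\tau)(\nu_2+\tau).
\]

We rely on the classical $C^1$ theory of strictly hyperbolic systems in one space variable (\cite{LY}, \cite{Li}). It applies to the Cauchy problem, and to the mixed problem with a noncharacteristic boundary on which the incoming Riemann invariants are prescribed, subject to first-order compatibility. These problems have unique local $C^1$ solutions with finite speed of propagation. A solution can be continued as long as its first derivatives stay bounded and its values stay in a compact set on which these hypotheses hold. The first derivatives satisfy the differentiated equations in integrated form along characteristics.

A function of $\tau$ alone solves (\ref{rad}) if
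\begin{equation}\label{ode}
U'=\mathcal N(\tau,U):=-\frac{2y}{D}\binom1\tau .
\end{equation}
Our first step connects the state of rest with an almost degenerate state along this equation.

\begin{lem}\label{lem_ss}
For each $h_0\in(0,\frac14]$ there exist $y_0\in[c_0,\frac1{2k}]$ and $U^*=(u^*,y^*)\in C^1([0,\infty))$ such that
\[
h(u^*(0))=h_0,\qquad y^*(0)=y_0,\qquad U^*=0\ \mbox{ on }[1,\infty),
\]
and such that on $[0,1)$, $U^*$ solves (\ref{ode}) with $D>0$ and has positive and decreasing components.
\end{lem}

\begin{proof}
For $y_0>0$, solve (\ref{ode}) with the indicated data on the maximal interval $[0,\tau_*)$ on which $D>0$. There $y$ is positive and decreasing, while $h=h(u)$ satisfies $h'=4ky/D=-2ky'/\tau$. Hence
\begin{equation}\label{tail}
0\le h(\tau)-h(\tau_1)\le\frac{2ky(\tau_1)}{\tau_1}\qquad\mbox{for } 0<\tau_1\le\tau<\tau_* .
\end{equation}
Since $\tau^2<h$, it follows that $\tau_*<\infty$ and that $U$ has a limit at $\tau_*$, where necessarily $D\to0$. We compute
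\[
D'=\frac{4(k+\sigma\tau^2)y}{D}-2\sigma y-2\tau,
\qquad
\Big(\frac Dy\Big)'=\frac{4(k+\sigma\tau^2)}D-2\sigma\ge-\frac{2k}{\tau_*}(\ln y)'-2\sigma .
\]
The first identity excludes $y(\tau_*)>0$. Thus $y(\tau_*)=0$ and $h(\tau_*)=\tau_*^2$. The second then gives $D/y\to\infty$, that is, $U'\to0$ at $\tau_*$. By (\ref{tail}) with $\tau_1$ close to $\tau_*$ and by continuous dependence, $\tau_*$ is continuous in $y_0$.

We have $2ky_0=\int_0^{\tau_*}\tau h'\le\tau_*^3$, so that $\tau_*\ge1$ for $y_0=\frac1{2k}$. Now let $y_0=c_0$, and suppose that $\tau_*>\frac14$. Wherever $\tau\le\frac14\le h$, we have $D\ge\frac18$ and hence $h'\le1$. Therefore $h(\frac14)\le\frac12$, and (\ref{tail}) yields $\tau_*^2\le\frac34$. So $\tau_*<1$ for $y_0=c_0$ in any case. For some intermediate $y_0$ we thus have $\tau_*=1$ and $U(1)=0$, and we extend this solution by zero.
\end{proof}

We now fix $h_0\in(0,\frac14]$ such that $h_0|A|^{1/2}\le\frac{\eta_0}4$, together with the corresponding $U^*$. The next task is to let the amplitude decay as $r\to\infty$. We first do so near the front $t=-r$, where $U$ is small.

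Near $U=0$ there are smooth Riemann invariants $R=u+y+O(|U|^2)$ and $S=u-y+O(|U|^2)$, which we use as coordinates. With $\cD_1:=r(\pa_r-\nu_1\pa_t)$ and $\cD_2:=r(\pa_r+\nu_2\pa_t)$, (\ref{rad}) turns into
\begin{equation}\label{diag}
\cD_1R=-F,\qquad\cD_2S=G,
\end{equation}
where $F:=2yR_y$ and $G:=-2yS_y$ are smooth functions of the form $R-S+O(|U|^2)$. Note that $\pa_R\nu_1(0)=-\frac{k+\sigma}2<0$. For
\[
a:=rR_t\qquad\mbox{and}\qquad e:=rS_t
\]
we have
\begin{equation}\label{Z}
ZR=(\nu_1-\tau)a-F,\qquad ZS=G-(\nu_2+\tau)e .
\end{equation}
The system (\ref{diag}) is invariant under time translations and dilations. Taking difference quotients, we see that both $(R_t,S_t)$ and $(ZR,ZS)$ solve, in integrated form along characteristics, the linearized system
\begin{equation}\label{lin}
\begin{split}
\cD_1X&=(a\,\pa_R\nu_1-F_R)X+(a\,\pa_S\nu_1-F_S)Y,\\
\cD_2Y&=(G_R-e\,\pa_R\nu_2)X+(G_S-e\,\pa_S\nu_2)Y .
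\end{split}
\end{equation}
If $U$, $a$ and $e$ are small, both off-diagonal coefficients are close to $1$. Then (\ref{lin}) preserves nonnegativity, as is seen by applying Gronwall's lemma to the negative parts of $X$ and $Y$. This is the basis of the following.

\begin{lem}\label{lem_front}
There exists $\tau_0\in(\frac12,1)$ such that for each $\eta>0$, (\ref{rad}) has a $C^1$ solution in $\{r>0,\ \tau\ge\tau_0\}$ with the following properties.
\begin{itemize}
\item[(i)] $U=U^*(\tau)$ for $r\le1$, and $U=0$ for $\tau\ge1$. Moreover, $h(u)\ge\frac12$.
\item[(ii)] On the ray $\tau=\tau_0$ we have $0\le U\le U^*(\tau_0)$ componentwise, and $|ZU|\le\eta$.
\item[(iii)] With some $C=C(\eta)$, for $r\ge1$ we have
\[
|U|+|e|\le Cr^{-\frac78},\qquad 0\le a\le C,\qquad(r+t)a\le Cr^{\frac18},
\]
and $a\le Cr^{-\frac78}$ on the ray. Finally, $\sup_ta(r,t)\to0$ as $r\to\infty$.
\end{itemize}
\end{lem}

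\begin{proof}
In Steps 1--3, the constants $c$ and $C$ depend only on $k$ and $\sigma$.

{\em Step 1: The data.} Let $\delta>0$ be small. Since $(U^*)'(1)=0$, we can choose $\theta\in(0,\delta)$ so small that for the solution $U^*(\tau)$ we have $|a|+|e|\le\delta^2$ when $\tau\ge\tau_0:=1-\theta$. As $ZU^*=0$ and $0<\nu_1-\tau\le\theta$ on $[\tau_0,1)$, (\ref{Z}) shows that $a>0$ and $0<e\le C\theta a$ there. With $\varrho_0:=R(U^*(\tau_0))\in(0,\delta^2\theta]$, this solution therefore satisfies
\[
0\le R\le\varrho_0,\qquad 0\le S\le C\theta\varrho_0,\qquad 0\le e\le C\varrho_0 .
\]
Let $\beta:(0,\infty)\to[0,\frac78]$ be continuous and nondecreasing, with $\beta=0$ on $(0,1]$ and $\beta=\frac78$ for large $r$. Define $\varrho$ by
\[
r\varrho'=-\beta\varrho,\qquad\varrho(1)=\varrho_0 .
\]
We can make $\sup\beta\varrho$ as small as we wish, by keeping $\beta$ small and positive until $\varrho$ has become small. We continue $U^*(\tau)$ to $r>1$ by solving (\ref{diag}) for $t\le-\tau_0r$ with the boundary condition
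\[
R=\varrho(r)\qquad\mbox{on the ray }\tau=\tau_0 .
\]
The compatibility conditions hold because $\beta(1)=0$. By uniqueness, $U=0$ for $\tau\ge1$.

{\em Step 2: Global existence.} Suppose that up to some radius we have
\begin{equation}\label{boot}
|R|,|S|\le2\varrho(r)\qquad\mbox{and}\qquad|a|,|e|\le\delta .
\end{equation}
We improve these bounds. First, $|\nu_i-1|\le C\delta^2\theta\le\frac\theta2$. Thus $\frac\theta2\le\nu_1-\tau_0\le\frac{3\theta}2$, so that the ray is noncharacteristic, with $R$ incoming and $S$ outgoing.

Since $\cD_2\tau=-(\nu_2+\tau)\le-1$, each $\cD_2$-characteristic crosses the strip $\tau_0\le\tau\le1$ while $\ln r$ increases by at most $\theta$. On its way $\varrho$ changes at most by a factor $2$. Hence (\ref{diag}) gives $|S|\le C\theta\varrho$.

On the ray we thus have $F=(1+O(\theta))\varrho$, and $(\nu_1-\tau_0)a=F-\beta\varrho$ by (\ref{Z}). As $\beta\le\frac78$, this means that
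\begin{equation}\label{aray}
\frac{c\varrho}{\theta}\le a\le\frac{C\varrho}\theta\le C\delta^2\qquad\mbox{on the ray.}
\end{equation}
The positivity property of (\ref{lin}) now yields $a\ge0$ and $e\ge0$. In particular, $0\le R\le\varrho$.

Along a $\cD_2$-characteristic we have $\cD_2R=(\nu_1+\nu_2)a-F$, and therefore $\int a\,\frac{dr}r\le C\varrho$ within the strip. Since $\cD_2e\le C(a+e)$ by (\ref{lin}), we infer that $e\le C\varrho$. Using (\ref{lin}) once more, together with $|1-F_R|\le C\varrho$, we obtain
\begin{equation}\label{ric}
\cD_1a=(\pa_R\nu_1)a^2+(1-F_R)a+(a\,\pa_S\nu_1-F_S)e\le-ca^2+C\varrho .
\end{equation}
Each $\cD_1$-characteristic starts at $r=1$ or on the ray, with $a\le C\delta^2$. Thus (\ref{ric}) shows that $a\le C\delta^2+C\delta\sqrt\theta\le\frac\delta2$. For small $\delta$ all bounds in (\ref{boot}) have been strictly improved, so the solution exists for all $r$. This proves (i).

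{\em Step 3: The trace on the ray.} The solution $(ZR,ZS)$ of (\ref{lin}) vanishes for $r\le1$. On the ray, $|ZR|=\beta\varrho\le C\theta\beta r R_t$ by (\ref{aray}). Fix $r_1>1$. Since $r\beta(r)$ is nondecreasing, we may compare with $\pm C\theta\beta(r_1)r_1(R_t,S_t)$ for $r\le r_1$. At $r=r_1$ this gives
\[
|ZS|\le C\theta\beta e\le C\theta\beta\varrho .
\]
On the ray, both $u$ and $y$ hence equal $(\frac12+O(\theta))\varrho$, and both $Zu$ and $Zy$ equal $-(\frac12+O(\theta))\beta\varrho$. So $u$ and $y$ are positive and nonincreasing along the ray, and (ii) holds if $\sup\beta\varrho$ is small enough.

{\em Step 4: Asymptotics.} Constants may now depend on $\theta$ and $\beta$, and $\varrho\asymp r^{-7/8}$ for $r\ge1$. Since $\varrho\to0$, (\ref{aray}) and (\ref{ric}) imply that $\sup_ta\to0$. On a $\cD_1$-characteristic which starts at the radius $r'\ge1$, they also imply that $a\le C\varrho(r')$. On this curve $\cD_1(r+t)=r(1-\nu_1)\le Cr^{1/8}$, whence $r+t\le r'+Cr^{1/8}$. Together these give $(r+t)a\le Cr^{1/8}$. The other claims in (iii) have been shown in Step 2.
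\end{proof}

Behind the ray the amplitude is large. There, the slow variation ensured by (ii) keeps the solution close to solutions of (\ref{ode}).

\begin{lem}\label{lem_wave}
There exist $K\ge1$, $C>0$, $t_*\in(-1,0)$ and a radial solution $\bar\psi\in C^2(\R^3\times(-\infty,0))$ of (\ref{0}) with $b=0$ which has the following properties.
\begin{itemize}
\item[(i)] $\bar\psi=0$ for $r\le-t$. Everywhere, $|\bar U|\le\frac K2$ and $h(\bar u)\ge\frac2K$.
\item[(ii)] At $t=t_*$, $\bar U$ satisfies (\ref{crit}) with $\frac{\eta_0}2$ in place of $\eta_0$.
\item[(iii)] For $\tau\ge\tau_0$, the conclusions of Lemma \ref{lem_front} (iii) hold. For $\tau\le\tau_0$ and $r\ge1$,
\[
|\bar U|+r|\bar U_r|+r|\bar U_t|\le Cr^{-\frac78}.
\]
\item[(iv)] $\sup_{t<0}r(|\bar U_r|+|\bar U_t|)$ is bounded and tends to zero as $r\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
In the variables $s=\ln r$ and $\tau$, (\ref{rad}) reads
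\begin{equation}\label{st}
U_\tau+(\mathcal A(U)-\tau)^{-1}U_s=\mathcal N(\tau,U).
\end{equation}
This system is strictly hyperbolic where $D>0$ and $h(u)>0$. We solve it from $\tau=\tau_0$ down to $\tau=0$, with the trace from Lemma \ref{lem_front} as datum. Note that $U_s=ZU$.

Where $y\ge0$ and $D>0$, both components of $-\mathcal N$ are nonnegative and nondecreasing in $u$ and $y$. By the comparison principle for cooperative ODE systems, each solution of (\ref{ode}) with $0\le U(\tau_0)\le U^*(\tau_0)$ therefore remains in the compact set
\[
\mathcal K:=\{(\tau,U)\ :\ 0\le\tau\le\tau_0,\ 0\le U\le U^*(\tau)\}.
\]
Fix a compact neighborhood $\mathcal K'$ of $\mathcal K$ in $[0,\tau_0]\times\R^2$ on which $D>0$ and $h(u)\ge\frac{h_0}2$.

Suppose that $(\tau,U)\in\mathcal K'$ and $|U_s|\le1$ for $\tau\in[\tau',\tau_0]$. Differentiate (\ref{st}) with respect to $s$ and apply the left eigenvectors of $\mathcal A$. As the coefficients do not depend on $s$ explicitly, each of the resulting components of $U_s$ changes along its characteristic at a rate of at most $C|U_s|$. Hence, with $C$ independent of $\eta$ and $\tau'$,
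\begin{equation}\label{us}
|U_s(s,\tau)|\le C\sup_{|s'-s|\le C}|U_s(s',\tau_0)|\le C\eta .
\end{equation}
For each fixed $s$, the function $U(s,\cdot)$ thus solves (\ref{ode}) up to an error $C\eta$, and stays within distance $C\eta$ of $\mathcal K$. For sufficiently small $\eta$, which we now fix, the solution consequently exists down to $\tau=0$.

By (\ref{us}) it coincides with $U^*$ for small $r$. For $r\ge1$, (\ref{us}), (\ref{Z}) and Lemma \ref{lem_front} (iii) give $|U_s|\le Cr^{-7/8}$. Since $|\mathcal N|\le C|U|$, (\ref{st}) then yields the same bound for $U$ and $U_\tau$.

The two pieces join to a $C^1$ solution, because the ray is noncharacteristic. After a dilation, which affects only the constants, we may assume that it equals $U^*(\tau)$ for $r\le2$. Let $\bar\psi$ be its potential, normalized to vanish for $r\le-t$. Then (i) and (iii) hold, and (iv) follows from (iii) and (\ref{diag}). By our choice of $h_0$, (ii) holds for $t_*$ close to $0$.
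\end{proof}

\section{Tracing the wave back to small data}\label{sect4}

We keep $\bar\psi$ and $K$ fixed, take $V$, $C_1$ and $\chi$ from Lemma \ref{lem_stab}, and let $W:=V+3$. Then $r\le W|t|$ on $\supp\chi\cap\{t\le-1\}$. Two large parameters $T_1$ and $T\gg T_1$ will appear, and we write
\[
M:=T_1^{\frac18},\qquad L:=\ln T,\qquad\Lambda:=L^{\frac{11}{10}} .
\]
Constants $C$ are independent of both parameters, whereas constants $C_*$ may depend on $T_1$ and on the order of differentiation, but not on $T$.

We first show that at time $-T_1$, the wave is almost purely incoming and has an almost monotone profile.

\begin{lem}\label{lem_prof}
For each large $T_1$ there is a nondecreasing Lipschitz function $f:\R\to[0,CM]$, zero on $(-\infty,0]$ and constant near $+\infty$, such that $\xi f'(\xi)\le CM$ a.e. and such that $\bar\Psi:=r\bar\psi$ satisfies
\begin{equation}\label{prof}
|\bar\Psi_t(r,-T_1)-f(r-T_1)|+|\bar\Psi_r(r,-T_1)-f(r-T_1)|\le\frac{CM^2}{T_1}\qquad\mbox{for } r\le WT_1 .
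\end{equation}
Moreover, $\|f'\|_{L^\infty(\R)}\to0$ as $T_1\to\infty$.
\end{lem}

\begin{proof}
We omit the bars and write $\varrho:=r^{-7/8}$. The functions $P^\pm:=\frac12(\Psi_t\pm\Psi_r)$ satisfy
\begin{equation}\label{P}
(\pa_t-\pa_r)P^+=(\pa_t+\pa_r)P^-=\tfrac12rN_t .
\end{equation}
By Lemma \ref{lem_wave} (iii) and (\ref{diag}), we have $r|(\pa_t-\pa_r)U|\le C\varrho$ for $r\ge1$. Hence
\[
(\pa_t+\pa_r)\big(P^--\tfrac14rN\big)=\tfrac14r(\pa_t-\pa_r)N-\tfrac14N=O(\varrho^2).
\]
The line $r-t=const.$ through a point with $-r\le t<0$ meets the front at a radius in $[\frac r2,r]$. Integration along it gives $|P^-|\le Cr\varrho^2=Cr^{-3/4}$ for $r\ge2$. In particular, $|P^+|\le r|u|+|P^-|\le Cr^{1/8}$.

Next, $2P^+=r(u+y)+\psi$. For $\tau\ge\tau_0$ we use $rR_r=\nu_1a-F$, $F=2y+O(\varrho^2)$ and $r|S_r|\le C\varrho$ to find that
\begin{equation}\label{Pr}
2P_r^+=u+2y+r(u+y)_r=(1+O(\varrho))a+u+O(\varrho^2)\ge-C\varrho^2
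\end{equation}
for large $r$. Here we have used that $a\ge0$, and that $u\ge-C\varrho^2$ because $R,S\ge0$ (see the proof of Lemma \ref{lem_front}).

For $\tau\le\tau_0$, the right-hand side of (\ref{P}) is $O(\varrho^2)$. Along the ray, (\ref{Pr}) therefore gives
\[
\frac{d}{dr}P^+(r,-\tau_0r)=(1-\tau_0)P_r^+-\tau_0(P^+_t-P^+_r)\ge-C\varrho^2 .
\]
For $T_1/\tau_0\le r\le WT_1$ we may also integrate (\ref{P}) along $r+t=const.$ to see that
\[
P^+(r,-T_1)=P^+(r',-\tau_0r')+O(T_1^{-\frac34}),\qquad r':=\frac{r-T_1}{1-\tau_0}\asymp T_1 .
\]
Together with (\ref{Pr}), this shows that on $[0,WT_1]$ the function $P^+(\cdot,-T_1)$ differs by at most $CT_1^{-3/4}=CM^2/T_1$ from a nondecreasing function.

For $\xi\ge0$ we now let $f(\xi)$ be the maximum of $P^+(r,-T_1)$ over $r\le\min\{\xi+T_1,WT_1\}$. Then (\ref{prof}) holds. Almost everywhere, $f'$ equals $0$ or $P^+_r$. We have $|P_r^+|\le C(a+\varrho)$ for $\tau\ge\tau_0$ and $|P_r^+|\le C\varrho$ for $\tau\le\tau_0$, so the claims on $f'$ follow from Lemma \ref{lem_wave} (iii).
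\end{proof}

A nondecreasing profile flattens when time runs backward. To make it flatten in all derivatives, we add small algebraic tails, which round off the corners that would otherwise appear.

\begin{lem}\label{lem_far}
Let $\delta>0$. If $T_1$ is sufficiently large, and if $T$ is sufficiently large depending on $T_1$, then there is a smooth radial function $\tilde\psi$ on $\R^3\times[-T,-T_1]$ with the following properties.
\begin{itemize}
\item[(i)] For $r\le W|t|$ we have
\[
|\tilde U|\le\frac{CM}{|t|},\qquad|\tilde u_t|\le\frac\delta{|t|},\qquad|\cR[\tilde\psi]|\le\frac{CM^2}{|t|^3}.
\]
Moreover, $\|\Delta(\chi\phi(\tilde u))\|_{L^2}^2\le C_*\Lambda$ for all $t$.
\item[(ii)] At $t=-T_1$ we have $|\tilde U-\bar U|\le CM^2T_1^{-2}$ for $r\le WT_1$.
\item[(iii)] There are radial $\psi_0^T,\psi_1^T\in C_0^\infty(\R^3)$, supported in $\{r\le2WT\}$, such that $U_0^T:=(\psi_1^T,\na\psi_0^T)$ equals $\tilde U(\cdot,-T)$ for $r\le WT$, and such that for each $j\ge0$,
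\begin{equation}\label{data}
|\na^jU_0^T|\le C_*\Big(\frac{\gamma_j}{T}\,{\bf 1}_{\{|r-T|\le2\Lambda\}}+\frac{\Lambda}{T^{2+j}}\Big),
\end{equation}
where $\gamma_0:=1$ and $\gamma_j:=L^{-1-\frac25(j-1)}$ for $j\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
{\em Step 1: Construction.} Let $\langle\zeta\rangle:=(1+\zeta^2)^{1/2}$. Let $f_1$ be the sum of a standard mollification of $f$ at scale $1/T_1$ and of the function $\zeta\mapsto T_1^{-1}\int_{-\infty}^\zeta\langle\cdot\rangle^{-5/2}$. Then $|f_1-f|\le C/T_1$, and
\begin{equation}\label{f1}
C_*^{-1}\langle\zeta\rangle^{-\frac52}\le f_1'\le C_*\langle\zeta\rangle^{-\frac52},\qquad
|f_1^{(j+1)}|\le C_*\langle\zeta\rangle^{-j}f_1' .
\end{equation}
Put $f_2(\zeta):=f_1(\zeta)\,\omega(|\zeta|/\Lambda-1)$. Then
\[
0\le f_2\le f_1\le CM,\qquad|\zeta f_2'|\le CM,\qquad f_2'\ge-\frac{CM}\Lambda,
\]
and $\|f_2'\|_{L^\infty}$ is as small as we wish if first $T_1$ and then $T$ is large.

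Let $\alpha:=k+\sigma$ and $\ell(t):=\alpha\ln(|t|/T_1)\in[0,\alpha L]$. Since $L/\Lambda\to0$, we have $J:=1+\ell f_2'\ge\frac12$ for large $T$. Hence
\[
g(\xi,t):=f_2(\zeta),\qquad\mbox{where }\xi=\zeta+\ell(t)f_2(\zeta),
\]
defines a smooth function supported in $|\xi|\le2\Lambda$. Together with $\Phi:=\int_{-\infty}^\xi g$, it satisfies
\begin{equation}\label{burg}
g_t=\frac{\alpha}{|t|}gg_\xi,\qquad\Phi_t=\frac\alpha{2|t|}g^2 .
\end{equation}
We have $g_\xi=f_2'/J$, so that $\ell|g_\xi|=|1-\frac1J|\le1$. Also $\zeta\le\xi$, so that $g\le f_1(\xi)$. Therefore
\begin{equation}\label{g}
0\le g\le CM,\quad|g_\xi|\le2\|f_2'\|_{L^\infty}\le1,\quad|\xi g_\xi|\le CM,\quad0\le\Phi\le CM(1+|\xi|).
\end{equation}
We define
\[
\tilde\psi:=\omega\Big(2-\frac{4r}{|t|}\Big)\,\frac{\Phi(r+t,t)}r .
\]

{\em Step 2: The residual.} For $r\le\frac{|t|}4$ we have $\tilde\psi=0$. For $\frac{|t|}4\le r\le\frac{|t|}2$ we have $\zeta\le\xi=r+t\le-\frac{|t|}2$, so only the tail of $f_1$ contributes. Then $|\pa_\xi^j\Phi|\le C|t|^{-\frac12-j}$ for $j\le2$. By (\ref{burg}), all derivatives of $\tilde\psi$ of order $j\le2$ are $O(|t|^{-\frac32-j})$ there, which is sufficient for the pointwise claims in (i).

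Now let $\frac{|t|}2\le r\le W|t|$, and write $\tilde y:=\tilde\psi_r$. Then
\begin{align*}
r\tilde u&=g+\Phi_t, & r\tilde u_t&=g_\xi+2g_t+\Phi_{tt},\\
r\tilde y&=g-\frac\Phi r, & r\tilde y_t&=g_\xi+g_t-\frac{g+\Phi_t}r .
\end{align*}
By (\ref{burg}) and (\ref{g}), $\Phi_t=O(M^2/|t|)$, $g_t=O(M/|t|)$ and $\Phi_{tt}=O(M^2/t^2)$. This gives the bounds for $\tilde U$ and $\tilde u_t$, and
\[
r\tilde N_t=\frac{2\alpha}rgg_\xi-\frac{2\sigma}{r^2}\Phi g_\xi+O\Big(\frac{M^2}{t^2}\Big).
\]
Since $\frac1{|t|}-\frac1r=\frac{\xi}{r|t|}$, another application of (\ref{g}) shows that
\[
r\cR[\tilde\psi]=2g_t+\Phi_{tt}-r\tilde N_t
=\frac{2\alpha}{r|t|}\,g\,\xi g_\xi+\frac{2\sigma}{r^2}\Phi g_\xi+O\Big(\frac{M^2}{t^2}\Big)=O\Big(\frac{M^2}{t^2}\Big).
\]

{\em Step 3: Matching.} At $t=-T_1$ we have $g=f_1$ for $|\xi|\le WT_1$, once $\Lambda\ge WT_1$. By (\ref{prof}) and Step 2, the first derivatives of $r\tilde\psi-r\bar\psi$ are thus $O(M^2/T_1)$ for $r\le WT_1$. This difference vanishes for $r\le\frac{T_1}4$, and so it is itself $O(M^2)$. Now (ii) follows.

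{\em Step 4: Higher derivatives.} We have $\pa_\xi=J^{-1}\pa_\zeta$. For $|\zeta|\le\Lambda$, (\ref{f1}) gives $|\pa_\zeta^iJ|\le C_*\langle\zeta\rangle^{-i}J$, and by induction
\[
|\pa_\xi^jg|\le C_*\frac{f_1'}J\big(\langle\zeta\rangle J\big)^{1-j}\qquad\mbox{for } j\ge1 .
\]
For $\Lambda\le|\zeta|\le2\Lambda$ we have $|f_2^{(i)}|\le C_*\Lambda^{-i}$, and hence $|\pa_\xi^jg|\le C_*\Lambda^{-j}$.

In particular, all $\xi$-derivatives of $g$ are bounded by $C_*$. So $\tilde u$ and its spatial derivatives of order at most two are bounded by $C_*/r$, and they are supported in $|r+t|\le2\Lambda$. This proves the last claim in (i).

At $t=-T$ we have $\ell\ge\frac{\alpha L}2$ for large $T$. For $|\zeta|\le\Lambda$ it follows that $f_1'/J\le C/L$ and
\[
\langle\zeta\rangle J\ge C_*^{-1}\big(\langle\zeta\rangle+L\langle\zeta\rangle^{-\frac32}\big)\ge C_*^{-1}L^{\frac25}.
\]
Thus $|\pa_\xi^jg(\cdot,-T)|\le C_*\gamma_j$ on $\R$ for all $j\ge0$. Furthermore $|\Phi|\le C_*\Lambda$, and $\Phi=0$ for $\xi\le-2\Lambda$. Hence (iii) holds with
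\[
\psi_0^T:=\omega\Big(\frac r{WT}-1\Big)\tilde\psi(\cdot,-T),\qquad\psi_1^T:=\tilde\psi_t(\cdot,-T).\qedhere
\]
\end{proof}

\section{Passing to positive diffusivity. Proof of Theorems \ref{theo1}--\ref{theo3}}\label{sect5}

It remains to show that viscous solutions follow first $\tilde\psi$ and then $\bar\psi$. The next lemma allows for nonradial perturbations, and for arbitrary data outside a ball. All three theorems will be obtained from it by scaling.

\begin{lem}\label{lem_main}
Let $\eps\in(0,1)$. Then there exist $T_1$ and $T_0$ such that for all $T\ge T_0$, the data $U_0^T$ from Lemma \ref{lem_far} have the following property. If $\Om$ contains $B:=B_{3WT}(0)$, if
\begin{equation}\label{near}
\|U_0-U_0^T\|_{L^2(B)}+\|U_0-U_0^T\|_{L^\infty(B)}\le\frac1T,
\end{equation}
and if
\begin{equation}\label{b}
b\,(1+E_0)\le T^{-1-\eps},
\end{equation}
then $\tm\le T+1$.
\end{lem}

\begin{proof}
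Suppose that a solution exists on $[0,T+1]$, and shift time so that it is defined on $[-T,1]$.

{\em Step 1: From $-T$ to $-T_1$.} We use Lemma \ref{lem_far} with $\delta:=\frac\eps{4C_1}$, and apply Lemma \ref{lem_stab} to $\tilde\psi$, which satisfies (\ref{K}) for large $T_1$. Here
\[
\Gamma(t)\le\Big(\frac{|t|}{T_1}\Big)^{\frac\eps4},\qquad\|\cR[\tilde\psi]\|_{L^2}\le CM^2|t|^{-\frac32},\qquad\cE(-T)\le CT^{-2},
\]
the last bound being due to (\ref{near}) and (\ref{equiv}). By (\ref{b}), the viscous term in (\ref{stab}) is at most $C_*\Lambda T^{-\eps}$. Therefore
\[
\sqrt{\cE(-T_1)}\le C_*T^{\frac\eps4}\big(T^{-2}+\Lambda T^{-\eps}\big)^{\frac12}+CM^2T_1^{-\frac12}\le CT_1^{-\frac14},
\]
provided that $T$ is large depending on $T_1$.

{\em Step 2: From $-T_1$ to $t_*$.} On the compact set $\supp\chi\cap\{-T_1\le t\le t_*\}$ we approximate $\bar\psi$ in $C^2$ by a smooth function $\hat\psi$, depending only on $T_1$. Since $\cR[\bar\psi]=0$, we can achieve that (\ref{K}) holds and that
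\[
\int_{-T_1}^{t_*}\big(\|\cR[\hat\psi]\|_{L^2}+\|\hat u_t-\bar u_t\|_{L^\infty}\big)dt+\sup_t\|\hat U-\bar U\|_{L^2}\le\frac1{T_1}.
\]
By Step 1, Lemma \ref{lem_far} (ii) and (\ref{equiv}),
\[
\int\chi\cH(U|\hat U)\le CT_1^{-\frac12}\qquad\mbox{at } t=-T_1 .
\]
Lemma \ref{lem_wave} (i) and (iv) show that $|t|\,\|\bar u_t(\cdot,t)\|_{L^\infty}$ is bounded and tends to zero as $t\to-\infty$. In Lemma \ref{lem_stab}, now applied to $\hat\psi$ on $[-T_1,t_*]$, we thus have $\Gamma\le CT_1^{1/8}$. The viscous term is at most $C_*T^{-1}$. Since $\chi=1$ on $A$, we conclude that
\[
\|U(\cdot,t_*)-\bar U(\cdot,t_*)\|_{L^2(A)}\le CT_1^{\frac18}\big(T_1^{-\frac14}+C_*T^{-\frac12}\big).
\]
We choose first $T_1$ and then $T_0$ so large that, in view of Lemma \ref{lem_wave} (ii), $U$ satisfies (\ref{crit}) whenever $T\ge T_0$. As $b\le1$ and $t_*+1<1$, this contradicts Lemma \ref{lem_deg}.
\end{proof}

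Let $\lambda>0$. If $\psi$ solves (\ref{0}) with diffusivity $b$ in $\Om\times[0,T]$, then $\lambda^{-1}\psi(\lambda x,\lambda t)$ solves it with diffusivity $b/\lambda$ in $(\lambda^{-1}\Om)\times[0,T/\lambda]$, and its data are $U_0(\lambda\,\cdot)$. Our three results correspond to three choices of $\lambda$. In what follows $T_1$ is fixed, and constants are independent of $T$.

\begin{proof}[Proof of Theorem \ref{theo1}]
We take $\eps=\frac12$ in Lemma \ref{lem_main}, and $\lambda:=L^{2/5}$. Then $\gamma_j\le\lambda^{-j}$, so that (\ref{data}) yields
\[
\|U_0^T(\lambda\,\cdot)\|_{W^{m,2}(\R^3)}\le C\lambda^{-\frac32}\big(\Lambda^{\frac12}+\Lambda T^{-\frac12}\big)\le CL^{-\frac1{20}}\to0\qquad\mbox{as } T\to\infty .
\]
Data in $C_0^\infty(\R^3)$ are dense in $X_m$. To any such datum we add a translate of $U_0^T(\lambda\,\cdot)$, placed so that the corresponding translate of $\lambda^{-1}B$ does not meet the support of that datum. For large $T$, the sum lies in $X_m$ and is arbitrarily close to the given datum.

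Since $W^{m,2}(\R^3)\hookrightarrow L^\infty(\R^3)$, all data in some neighborhood of this sum satisfy (\ref{near}) after the translation and the scaling have been undone. They have finite $E_0$, so (\ref{b}) holds for all small $b$. Hence $\tm\le(T+1)/\lambda$ for these $b$. We let $\mathcal O$ be the union of all these neighborhoods. Starting from the zero datum gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Choose $\eps'\in(0,1)$ such that $5+6\eps'<q_0$, and apply Lemma \ref{lem_main} with $\eps'$. By (\ref{data}), the data $U_0^T$ satisfy $E_0\le C\Lambda$. Thus (\ref{b}) holds for the diffusivity $b_T:=T^{-1-2\eps'}$ when $T$ is large.

With $\lambda:=b_T/b\le1$, the data $U_0^T(\lambda\,\cdot)$ therefore lead to $\tm<\infty$ for the given diffusivity $b$, whenever $\Om\supset\lambda^{-1}B$. Uniformly in $q\in[q_0,\infty]$, (\ref{data}) gives
\[
\|U_0^T(\lambda\,\cdot)\|_{W^{m,q}(\R^3)}\le C\lambda^{-\frac3q}\Lambda T^{-1+\frac2q}\le C\Lambda T^{-1+\frac{5+6\eps'}{q_0}},
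\]
and this tends to zero as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
After a translation we may assume that $B_{3W\rho}(0)\subset\Om$ for some $\rho\in(0,\frac{T_*}2]$. We take $\eps=\frac12$ in Lemma \ref{lem_main}, and $\lambda:=T/\rho$. The data $U_0^T(\lambda\,\cdot)$ have compact support in $\Om$, and for all small $b$ they lead to $\tm\le(T+1)/\lambda\le T_*$. Since $\gamma_1=1/L$, (\ref{data}) shows that
\[
\|U_0^T(\lambda\,\cdot)\|_{C^1(\overline\Om)}\le C\Big(\frac1T+\frac1{\rho L}\Big)\to0\qquad\mbox{as } T\to\infty .
\]
The rescaled potential $\lambda^{-1}\psi_0^T(\lambda\,\cdot)$ is supported in $B_{3W\rho}(0)$, and is hence controlled by its gradient. This completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ASY} L.~Abbrescia, J.~Speck, D.~Yu: Two global stability theorems for small-data 3D compressible Euler solutions. arXiv:2609.08158
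\bibitem{BW} T.~Boudjeriou, M.~Winkler: Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: A unifying approach covering $W^{1,q}$-small initial data. arXiv:2609.02795
\bibitem{Daf} C.~M.~Dafermos: The second law of thermodynamics and stability. Arch. Rational Mech. Anal. 70 (1979)
\bibitem{DR} A.~Dekkers, A.~Rozanova-Pierrat: Cauchy problem for the Kuznetsov equation. Discrete Contin. Dyn. Syst. 39 (2019); arXiv:1711.09789
\bibitem{DiP} R.~J.~DiPerna: Uniqueness of solutions to hyperbolic conservation laws. Indiana Univ. Math. J. 28 (1979)
\bibitem{HB} M.~F.~Hamilton, D.~T.~Blackstock (eds.): Nonlinear Acoustics. Academic Press, 1998
\bibitem{Hor} L.~H\"ormander: Lectures on Nonlinear Hyperbolic Differential Equations. Springer, 1997
\bibitem{Jen} H.~K.~Jenssen: Amplitude blowup in compressible Euler flows without shock formation. arXiv:2501.09037
\bibitem{John} F.~John: Blow-up of radial solutions of $u_{tt}=c^2(u_t)\Delta u$ in three space dimensions. Mat. Apl. Comput. 4 (1985)
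\bibitem{KL} B.~Kaltenbacher, I.~Lasiecka: Global existence and exponential decay rates for the Westervelt equation. Discrete Contin. Dyn. Syst. Ser. S 2 (2009)
\bibitem{KN} B.~Kaltenbacher, V.~Nikoli\'c: Parabolic approximation of quasilinear wave equations with applications in nonlinear acoustics. SIAM J. Math. Anal. 54 (2022); arXiv:2011.07360
\bibitem{Kap} S.~Kaplan: On the growth of solutions of quasi-linear parabolic equations. Comm. Pure Appl. Math. 16 (1963)
\bibitem{KWYY} S.~Klainerman, Q.~Wang, S.~Yang, P.~Yu: Inevitable shock formation for 3-D compressible Euler flows. arXiv:2608.09843
\bibitem{Li} T.~Li: Controllability and Observability for Quasilinear Hyperbolic Systems. AIMS, 2010
\bibitem{LY} T.~Li, W.~Yu: Boundary Value Problems for Quasilinear Hyperbolic Systems. Duke University Mathematics Series V, 1985
\bibitem{MRRS} F.~Merle, P.~Rapha\"el, I.~Rodnianski, J.~Szeftel: On the implosion of a three dimensional compressible fluid. arXiv:1912.11009
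\bibitem{MW1} S.~Meyer, M.~Wilke: Optimal regularity and long-time behavior of solutions for the Westervelt equation. Appl. Math. Optim. 64 (2011)
\bibitem{MW2} S.~Meyer, M.~Wilke: Global well-posedness and exponential stability for Kuznetsov's equation in $L_p$-spaces. Evol. Equ. Control Theory 2 (2013)
\bibitem{MU} K.~Mizohata, S.~Ukai: The global existence of small amplitude solutions to the nonlinear acoustic wave equation. J. Math. Kyoto Univ. 33 (1993)
\bibitem{NW} V.~Nikoli\'c, M.~Winkler: $L^\infty$ blow-up in the Jordan--Moore--Gibson--Thompson equation. arXiv:2402.01595
\bibitem{ZZ} T.~Zhang, Y.~Zheng: Axisymmetric solutions of the Euler equations for polytropic gases. Arch. Rational Mech. Anal. 142 (1998)
\end{thebibliography}
\end{document}
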